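# Phase-driven interaction of NLS solitons without symmetry or integrability, and for all time

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We study
$$iu_t+\tfrac12u_{xx}+g(u)=0,\qquad g(u)=f(|u|^2)u,\qquad x\in\mathbb R. \tag{1}$$

### Previous results

Holmer and Lin [HL] treat the cubic equation with data $\operatorname{sech}(x-a_0)\pm\operatorname{sech}(x+a_0)$, where $h=e^{-a_0}\ll1$. They describe the solution with $H^1$ error $h^{2-}$, up to time $\sim h^{-1}$ in the even case and $\sim h^{-1}\log h^{-1}$ in the odd case. They leave open both nonintegrable equations and the removal of the symmetry. The strongest related results known to me are the following.

* For the cubic equation, Koch and Tataru [KT], improving [CP], prove uniform all-time stability of the family of exact multisolitons. Their proof uses integrability.
* For polynomial $f$, Moutinho [Mo] proves that the odd solution which is a pure slow two-soliton at one end of time collides elastically to all orders, with control for all time. Nguyễn [N] constructs special symmetric solutions with logarithmic separation.
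* Without symmetry, Martel, Merle and Tsai [MMT] prove all-time $H^1$ stability of receding solitons under a condition on the relative speeds. They need a flatness condition on $f$ at $0$, which excludes a focusing cubic term and all mass-subcritical pure powers.
* Equations of motion for general phases were derived formally in [KS, GKUE, ZY].

### Setting

Write $\|\cdot\|$ for the $H^1$ norm, $u\cdot w=\operatorname{Re}(u\bar w)$, and $\langle u,w\rangle=\int u\cdot w$. We assume that $f$ is real and smooth on $(0,\infty)$, that $f(0)=0$, and that for some $p\in(1,3]$,
$$|s^kf^{(k)}(s)|\le C_ks^{(p-1)/2}\qquad(0<s\le1,\ k\ge0).$$
This includes $g=|u|^{r-1}u$ with $p=\min(r,3)$, and all polynomials $f$ vanishing at $0$ with $p=3$. Put $F(u)=\frac12\int_0^{|u|^2}f$. The conserved quantities are
$$H=\int\tfrac14|u_x|^2-F(u),\qquad M=\tfrac12\int|u|^2,\qquad P=\tfrac12\int\operatorname{Im}(\bar uu_x).$$

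If $\mu>0$ and $\mu^2s^2-4F(s)$ has a simple first positive zero, there is a positive even solution $Q_\mu\in H^1$ of $Q''=\mu^2Q-2g(Q)$. Put $m(\mu)=M(Q_\mu)$, and call $\mu$ *stable* if moreover $m'(\mu)>0$. For pure powers $1<r<5$, every $\mu$ is stable.

For $z=(\mu_j,a_j,\theta_j,v_j)_{j\le N}$ with $a_1<\dots<a_N$, set
$$\eta_j=e^{i\theta_j+iv_j(x-a_j)}Q_{\mu_j}(x-a_j),\qquad U=U_z=\sum_j\eta_j,\qquad Z_\ell=\partial_{z^\ell}U.$$
A solution is *decomposed* if
$$u(t)=U_{z(t)}+w(t),\qquad \langle w,iZ_\ell\rangle=0\ \text{ for all }\ell. \tag{2}$$
The reduced Hamiltonian system of [HL] is the ODE for $z$ given by
$$\langle \partial_tU-i(\tfrac12U_{xx}+g(U)),\,iZ_\ell\rangle=0\ \text{ for all }\ell. \tag{3}$$

In Theorems 1 and 2 we assume that $p>2$ and that $\mu=1$ is stable. We write $Q,m,m'$ for the values at $\mu=1$, and
$$A=\lim_{x\to\infty}e^xQ(x),\qquad\gamma=A/\sqrt m,\qquad\beta=(p-2)/2.$$
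For the cubic equation, $m=m'=1$ and $A=\gamma=2$.

### New results

Consider the chain
$$m\alpha_j''-im'\vartheta_j''=E_j-E_{j-1},\qquad E_j(\alpha,\vartheta)=A^2e^{\alpha_j-\alpha_{j+1}+i(\vartheta_{j+1}-\vartheta_j)}, \tag{4}$$
with $E_0=E_N=0$. For $m=m'$ it is the complex Toda chain. Given a solution, define $z^c(t)$, with $\tau=ht$, by
$$a_j^c=(2j-N-1)\log\tfrac1h+\alpha_j(\tau),\quad\theta^c_j=\tfrac t2+\vartheta_j(\tau),\quad v^c_j=h\alpha_j'(\tau),\quad\mu^c_j=1+h\vartheta_j'(\tau).$$
Let $z^*$ solve (3) with $z^*(0)=z^c(0)$.

**Theorem 1 ($N$ solitons, arbitrary phases).** Given $N\ge2$ and $K\ge1$, there is $C$ such that the following holds for all small $h$. Let $T\le Kh^{-1}\log\frac1h$, and let $(\alpha,\vartheta)$ solve (4) on $[0,hT]$ with
$$|\alpha_j'|+|\vartheta_j'|\le K,\qquad e^{\alpha_j-\alpha_{j+1}}\le Ke^{-\tau/K}. \tag{5}$$
If $\|u_0-U_{z^c(0)}\|\le Kh^2$, then $u$ exists and is decomposed on $[0,T]$, and
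$$\|w\|\le Ch^2,\qquad |(a,\theta)-(a^c,\theta^c)|+h^{-1}|(\mu,v)-(\mu^c,v^c)|\le Ch^\beta, \tag{6}$$
$$|(\mu,v)-(\mu^*,v^*)|+\frac{h\,|(a,\theta)-(a^*,\theta^*)|}{1+ht}\le C\big(|z(0)-z^c(0)|+h^3(1+ht)\big). \tag{7}$$
In particular, if $u_0=U_{z^c(0)}$, then $\|u-U_{z^*}\|\le Ch^2(1+ht)^2$.

For some $K$, condition (5) holds for every solution of (4) on a compact interval. It holds on $[0,\infty)$ whenever all gaps grow linearly.

Next let $a_0=\log\frac1h$ and $u^\pm=Q(x-a_0)\pm Q(x+a_0)$. Put
$$L_+=-\tfrac12\partial_y^2+\tfrac12-g'(Q),\qquad\Gamma(y)=Ag'(Q(y))e^y.$$
Let $\varphi\in H^2$ be the real function with $\varphi\perp Q,yQ$ and $L_+\varphi-\Gamma\in\operatorname{span}(Q,yQ)$, and let $c_*=\int\Gamma\varphi$. Section 7 shows that $\varphi$ exists and $c_*>0$.

**Theorem 2 (the Holmer–Lin data).** The following hold for small $h$, with constants independent of $h$.

**(a) Attraction up to the collision.** For $u_0=u^+$, the solution is decomposed, with $a_2=-a_1=a$, until a time $T_*=\frac{\pi}{2\gamma h}(1+O(h^\beta))$ at which $a$ equals a fixed constant $D$. On $[0,T_*]$,
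$$\|w\|\le Ce^{-2a},\qquad e^{a}=h^{-1}\sin(\gamma h(T_*-t))+O(e^{(1-\beta)a}).$$

**(b) Repulsion for all time.** Assume one of the following.

1. $u_0$ is odd and $\|u_0-u^-\|\le Kh^2$, with $K$ fixed.
2. With no symmetry assumed, $\|u_0-u^--sh^2(\varphi(x+a_0)-\varphi(a_0-x))\|\le ch^2$. Here $s\in[0,1]$ is fixed with $(1-s)^2c_*<m'\gamma^4$, and $c=c(f,s)>0$ is small.

Then $u$ is global and decomposed, and for all $t\in\mathbb R$,
$$\|w\|\le Ch^2,\qquad|\mu_j-1|+|v_j-(-1)^j\gamma h\tanh(\gamma ht)|+|\dot a_j-v_j|\le Ch^{1+\beta}.$$
The limits $\lim_{t\to\pm\infty}a_j(t)/t$ exist.

**(c) Sharpness.** For $u_0=u^-$, we have $\|w(1/h)\|\ge h^2/C$.

The choice $s=1$ is always allowed in (b). For the cubic equation, $c_*=16-\frac43\pi^2<16=m'\gamma^4$, so $s=0$ is allowed too. By continuity the same holds for $f(\rho)=\rho-\varepsilon\rho^2$ with $|\varepsilon|$ small, the nonintegrable example proposed in [HL]. For these equations, (b) covers a full $H^1$ ball around the original datum.

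The method behind (b) also removes the flatness condition from [MMT], for every $p>1$.

**Theorem 3 (all-time stability).** Fix $N$, $K$, $\kappa\in(0,1)$ and a compact set $\mathcal I$ of stable values. There are $c,C>0$ with the following property. Let $0<\delta\le1$, $\mu_j^0\in\mathcal I$, $|v_j^0|\le K$, and
$$\delta_j:=v_{j+1}^0-v_j^0\ge\delta,\qquad|(\mu_{j+1}^0)^2-(\mu_j^0)^2|\le(1-\kappa)\delta_j^2. \tag{8}$$
Suppose $\|u_0-U_{z^0}\|\le\epsilon\le c\delta^2$ and $a_{j+1}^0-a_j^0\ge C\log\frac1\epsilon$. Then $u$ exists and is decomposed for all $t\ge0$,
$$\|w\|+|\mu_j-\mu_j^0|+|v_j-v_j^0|+|\dot a_j-v_j^0|\le C\epsilon,$$
and $\lim_{t\to\infty}a_j(t)/t$ exists.

The main new tool is Lemma 7, an almost monotonicity formula valid for every $H^1$-bounded solution. I do not remove the speed condition in (8), which comes from [MMT], and I do not follow the in-phase collision past $T_*$.

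*Remark.* I compare with (3) rather than with its explicit truncation in the arXiv version of [HL]. For the coefficient printed there as $18$ in the phase equation, I obtain $\partial_\mu\int2e^{-y}Q_\mu^3\,dy=\partial_\mu(2\mu^2+2\mu)=6$ at $\mu=1$. Nothing below uses this.

## 2. Modulation and coercivity

We use three standard facts.

* Equation (1) is locally well posed in $H^1$, and solutions continue while bounded in $H^1$. The conditions $u\in H^2$ and $xu\in L^2$ persist [C]. We differentiate under these conditions. The integrated conclusions extend to $H^1$ by continuous dependence.
* The quadrature $Q_\mu'^2=\mu^2Q_\mu^2-4F(Q_\mu)$ gives $|\partial_\mu^k\partial_x^lQ_\mu|\lesssim(1+|x|)^ke^{-\mu|x|}$. For $x>0$ it gives $Q_\mu=A_\mu e^{-\mu x}+O(e^{-p\mu x})$, and the corresponding formula for $Q_\mu'$. Here $A_\mu>0$ is smooth in $\mu$.
* Put $\Omega_j=\frac12(\mu_j^2+v_j^2)$. For stable $\mu_j$, the Hessian of $H+\Omega_jM-v_jP$ at $\eta_j$ is at least $c\|w\|^2-C\sum_\ell\langle w,i\partial_\ell\eta_j\rangle^2$ [W].

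Below, the $\mu_j$ lie in a compact set of stable values, the $v_j$ are bounded, and the gaps $a_{j+1}-a_j$ are large. The matrix $\langle Z_k,iZ_\ell\rangle$ is block diagonal up to exponentially small entries. For one soliton and any vector $b$, differentiating $M(\eta)=m(\mu)$ and $P(\eta)=m(\mu)v$ gives
$$\langle b\cdot\partial_z\eta,i\partial_\theta\eta\rangle=-m'(\mu)b^\mu,\qquad\langle b\cdot\partial_z\eta,i\partial_a\eta\rangle=m(\mu)b^v+m'(\mu)vb^\mu. \tag{9}$$
With antisymmetry, this shows that the matrix has a bounded inverse.

By the implicit function theorem, any $u$ near $U_{z'}$ has a unique decomposition (2) with $z$ near $z'$, and
$$|z-z'|\lesssim\max_\ell|\langle u-U_{z'},iZ_\ell(z')\rangle|. \tag{10}$$
Along a solution, $z(t)$ is $C^1$. By uniqueness it inherits any parity of $u$.

Let $X_0$ be the free vector field $\dot a_j=v_j$, $\dot\theta_j=\Omega_j$, $\dot\mu_j=\dot v_j=0$. Set
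$$b=\dot z-X_0,\qquad\mathcal M=b\cdot\partial_zU,\qquad R=g(U)-\sum_jg(\eta_j),$$
$$n=g(U+w)-g(U)-g'(U)w,\qquad Y=\tfrac12w_{xx}+g(U+w)-g(U)+R.$$
Here $g'$ is the real derivative, which is symmetric. Then $w_t=iY-\mathcal M$. System (3) reads $\dot z=X_0+B(z)$, where $\langle B\cdot\partial_zU,iZ_\ell\rangle=\langle R,Z_\ell\rangle$.

Suppose $Z_\ell$ belongs to soliton $j$. Differentiating $X_0\cdot\partial_z\eta_j=i(\frac12\partial_x^2\eta_j+g(\eta_j))$ in $z^\ell$ shows that
$$X_0\cdot\partial_zZ_\ell=i(\tfrac12\partial_x^2+g'(\eta_j))Z_\ell\quad\text{modulo }\operatorname{span}(Z_k).$$
Also $\partial_\ell R=(g'(U)-g'(\eta_j))Z_\ell$. So differentiating (2) in time gives
$$\langle(b-B)\cdot\partial_zU,iZ_\ell\rangle=\langle w,\partial_\ell R\rangle+\langle n,Z_\ell\rangle+\langle w,i\,b\cdot\partial_zZ_\ell\rangle. \tag{11}$$
In particular, for small $w$ and any $p>1$,
$$|b|\lesssim\|R\|_{L^2}+\|w\|. \tag{12}$$

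For bounded real functions $\Omega,V$, define
$$\mathcal Q(w)=\int\tfrac12|w_x|^2+\Omega|w|^2-V\operatorname{Im}(\bar ww_x)-g'(U)w\cdot w.$$

**Lemma 4.** Suppose $\Omega-V^2/2\ge c_0>0$, the gaps exceed $2r$, and $|\Omega-\Omega_j|+|V-v_j|\le1/r$ on $|x-a_j|\le r$. For $r$ large, $\mathcal Q(w)\ge c\|w\|^2$ under the orthogonality conditions (2).

*Proof.* Choose $\sum_{j=0}^N\chi_j^2=1$ with $|\chi_j'|\lesssim1/r$. For $j\ge1$, let $\chi_j$ equal $1$ on $|x-a_j|\le r/2$ and vanish outside $|x-a_j|\le r$. As $r\to\infty$, $\mathcal Q(w)=\sum\mathcal Q(\chi_jw)+o(1)\|w\|^2$, and likewise for the squared norm.

For $j\ge1$, apply one-soliton coercivity to $\chi_jw$. Its four scalar products are $o(1)\|w\|$. On the support of $\chi_0$ we have $g'(U)=o(1)$, and the remaining integrand has the form $\frac12|w_x-iVw|^2+(\Omega-V^2/2)|w|^2$. ∎

## 3. Interaction and energy estimates

In this section $p>2$ and $\mu=1$ is stable. Let $d$ be large, $q=e^{-d}$, and $q^{1/2}\le\lambda\le d^{-2}$. Define the convex set
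$$\mathcal A(\lambda,d)=\{z:\ |\mu_j-1|,|v_j|\le\lambda,\ \ a_{j+1}-a_j\ge d\}.$$
Put $e_j=e^{-(1-\lambda)|x-a_j|}$. On this set, $e_je_k\lesssim q$ for $j\ne k$.

**Lemma 5.** For $z\in\mathcal A(\lambda,d)$ and $\|w\|\le\lambda$,
$$|R|+|\partial_{a,\theta}R|+d^{-1}|\partial_{\mu,v}R|\lesssim q\sum_ke_k^\beta, \tag{13}$$
$$|B|+|\partial_{a,\theta}B|+d^{-1}|\partial_{\mu,v}B|\lesssim q, \tag{14}$$
$$|b-B|\lesssim dq\|w\|+\|w\|^2,\qquad|(b-B)^{\mu,v}|\lesssim q\|w\|+\|w\|^2, \tag{15}$$
$$mB^{v_j}-im'B^{\mu_j}=(E_j-E_{j-1})(a,\theta)+O\big(q(\lambda d+q^\beta)\big). \tag{16}$$
In particular, $|b|\lesssim q+\|w\|^2\lesssim\lambda^2$.

*Proof.* Let $I_k$ be the region where $e_k$ is the largest of the $e_j$. On $I_k$, Taylor's formula bounds $R$ and $\partial_{a,\theta}R$ by $Ce_k^{p-1}\sum_{l\ne k}e_l$. A derivative in $\mu_j$ or $v_j$ costs a factor $1+|x-a_j|$ multiplying $e_j$. For $j\ne k$,
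$$(1+|x-a_j|)e_je_k\lesssim dq(1+|x-a_k|).$$
This proves (13), and (14) follows from the definition of $B$.

The first bound in (15) follows from (11). For the second, the off-diagonal blocks of the matrix are $O(q^{1/2})$. By (9), the $\mu,v$ components are determined, up to these blocks, by the rows $a_j,\theta_j$ of (11). Those rows contain no factor $d$.

For (16), let $Z=\partial_{a_j}U$ or $Z=\partial_{\theta_j}U$. On each $I_k$,
$$\Big|R-g'(\eta_j)\sum_{l\ne j}\eta_l\Big|\,|Z|\lesssim e_k^{p-1}\sum_{l\ne k}e_l^2\le\sum_{l\ne k}(e_ke_l)^{p-1}.$$
The integral of the right side is $O(dq^{p-1})=O(q^{1+\beta})$.

The remaining terms of $\langle R,Z\rangle$ are $\langle\partial_x\eta_l,g(\eta_j)\rangle$ and $\langle\eta_l,ig(\eta_j)\rangle$, respectively. Replacing all $(\mu,v)$ by $(1,0)$ in them costs $O(\lambda dq)$. Both $Q(y-r)$ and $Q'(y-r)$ equal $Ae^{y-r}+O(e^{2(y-r)})$, and
$$\int g(Q)e^y=\tfrac12\big[(Q-Q')e^y\big]_{-\infty}^{\infty}=A.$$
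With $r=|a_l-a_j|$, the two terms are therefore
$$\operatorname{sgn}(l-j)A^2e^{-r}\cos(\theta_l-\theta_j)\qquad\text{and}\qquad A^2e^{-r}\sin(\theta_l-\theta_j),$$
up to $O(q^2)$. Non-neighbours contribute $O(q^2)$. Now use (9). ∎

Let $\psi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$. Set $\psi_j=\psi\big(\frac{x-a_j}{a_{j+1}-a_j}\big)$ and
$$\Omega=\Omega_1+\sum_j(\Omega_{j+1}-\Omega_j)\psi_j,\qquad V=v_1+\sum_j(v_{j+1}-v_j)\psi_j.$$
The operator $\Lambda=\Omega+iV\partial_x+\frac i2V_x$ is symmetric. With $\mathcal K=F(U+w)-F(U)-g(U)\cdot w$, define
$$G=\int\big(\tfrac14|w_x|^2-\mathcal K\big)+\tfrac12\langle\Lambda w,w\rangle-\langle R,w\rangle.$$
Functionals of this type appear in [MMT, N]. The last term replaces the approximate solution constructed in [HL]. By Taylor's formula,
$$G=\tfrac12\mathcal Q(w)-\langle R,w\rangle+O(\|w\|^3). \tag{17}$$

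**Lemma 6.** Under the hypotheses of Lemma 5,
$$\dot G=-\tfrac12\int V_x|w_x|^2+\tfrac12\int\Omega_x\operatorname{Im}(\bar ww_x)+\langle S,w\rangle+O\big(\lambda d^{-2}(q+\|w\|)\|w\|\big), \tag{18}$$
where $S=i\Lambda R-R_t$ satisfies $\|S\|_{L^2}\lesssim\lambda q$.

*Proof.* The gradient of $G$ in $w$ is $\Lambda w-Y$. Hence
$$\dot G=\langle Y-\Lambda w,\mathcal M\rangle+\langle\Lambda w,iY\rangle-\langle n,U_t\rangle+\tfrac12\langle\Lambda_tw,w\rangle-\langle R_t,w\rangle.$$

By (2), $\langle Y,\mathcal M\rangle=\langle w_t,i\mathcal M\rangle=-\sum b^\ell\langle w,i\partial_tZ_\ell\rangle$. For $Z_\ell$ belonging to soliton $j$, we have $\partial_tZ_\ell=(i\Omega_j-v_j\partial_x)Z_\ell+O_{L^2}(|b|)$. Thus
$$\|(i\partial_t+\Lambda)Z_\ell\|_{L^2}\lesssim\lambda e^{-d/4}+|b|\lesssim\lambda d^{-2}.$$
So the first term belongs to the error in (18). So does the $\Lambda_t$ term, because $|\Omega_t|+|V_t|\lesssim\lambda^2$.

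We split $\langle\Lambda w,iY\rangle$ into three parts. First, integration by parts gives
$$\langle\Lambda w,\tfrac i2w_{xx}\rangle=-\tfrac12\int V_x|w_x|^2+\tfrac12\int\Omega_x\operatorname{Im}(\bar ww_x)+\tfrac18\int V_{xxx}|w|^2,$$
and $|V_{xxx}|\lesssim\lambda d^{-3}$.

Second, put $\tilde g=g(U+w)-g(U)$. Gauge invariance gives $\tilde g\cdot iw+n\cdot iU=0$, and the chain rule gives $\mathcal K_x=\tilde g\cdot w_x+n\cdot U_x$. Therefore
$$\langle\Lambda w,i\tilde g\rangle-\langle n,U_t\rangle=\langle n,i\Omega U-VU_x-U_t\rangle+\int V_x(\tfrac12w\cdot\tilde g-\mathcal K).$$
Here $\|n\|_{L^1}\lesssim\|w\|^2$ and $|i\Omega U-VU_x-U_t|\lesssim\lambda e^{-d/4}+|b|$. Also $|U|\lesssim e^{-d/4}$ on the support of $V_x$. So both terms are $O(\lambda d^{-2}\|w\|^2)$.

Third, $\langle\Lambda w,iR\rangle-\langle R_t,w\rangle=\langle S,w\rangle$. Since $iR=\sum\partial_{\theta_j}R$ and $-R_x=\sum\partial_{a_j}R$,
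$$S=\sum_j\big[(\Omega-\Omega_j)\partial_{\theta_j}R+(V-v_j)\partial_{a_j}R\big]-\tfrac12V_xR-b\cdot\partial_zR. \tag{19}$$
The bound on $S$ follows from (13). ∎

The functional $G$ does not depend on $\lambda$ or $d$, so these may vary with time. Lemma 4, (17) and (18) give
$$\|w(t)\|^2\lesssim\|w(t_1)\|^2+q(t_1)^2+q(t)^2+\int_{t_1}^t\Big(\frac\lambda d\|w\|^2+\lambda q\|w\|\Big). \tag{20}$$

## 4. Proofs of Theorem 1 and Theorem 2(a)

**An ODE estimate.** Suppose $\mathsf x,\mathsf y\ge0$ satisfy
$$\mathsf x'\lesssim\mathsf y+e^{-\tau/K}\mathsf x+r,\qquad\mathsf y'\lesssim e^{-\tau/K}(\mathsf x+\mathsf y)+r. \tag{21}$$
Then
$$\mathsf y+\frac{\mathsf x}{1+\tau}\lesssim\mathsf x(0)+\mathsf y(0)+r(1+\tau). \tag{22}$$
Indeed, put $\mathsf Y=\mathsf x(0)+r+\sup_{[0,\tau]}\mathsf y$. The first inequality and Gronwall's lemma give $\mathsf x\lesssim(1+\tau)\mathsf Y$. Insert this into the second, and apply Gronwall's lemma with the integrable kernel $(1+\tau)e^{-\tau/K}$.

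**Proof of Theorem 1.** For two parameter curves, let $\mathsf x$ be the distance between their $(a,\theta)$ components. Let $h\mathsf y$ be the distance between their $(\mu,v)$ components. By (5), curves with $\mathsf x,\mathsf y\le2$ relative to $z^c$ lie in $\mathcal A(\lambda,d)$, where
$$\lambda=e^{K'}h,\qquad d=2\log\tfrac1h+ht/K-K',$$
and $K'$ depends only on $K$. Thus $q\asymp h^2e^{-ht/K}$ and $d\asymp\log\frac1h$.

First compare $z^*$ with $z^c$, as long as $\mathsf x,\mathsf y\le1$. By (14) and (16), the inequalities (21) hold with $r=h^{2\beta}\log\frac1h$. Hence $\mathsf x+\mathsf y\lesssim h^\beta$, and $z^*$ exists on $[0,T]$.

Next compare $z$ with $z^*$, as long as $\mathsf x,\mathsf y\le1$ and $\|w\|\le h$. By (10), $\|w(0)\|+|z(0)-z^c(0)|\lesssim h^2$. For $W(t)=\sup_{[0,t]}\|w\|$, estimate (20) gives
$$W^2\lesssim h^4+h^2W+\frac h{\log(1/h)}\int_0^tW^2.$$
Hence $W\lesssim h^2$. By (14) and (15), the inequalities (21) now hold with $r=h^2$, and (22) is (7). This improves the bootstrap assumptions, so the estimates hold on $[0,T]$. Combining the two comparisons gives (6). ∎

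**Proof of Theorem 2(a).** The solution is even, so $\mu_1=\mu_2=\mu$, $\theta_1=\theta_2$ and $v_2=-v_1=v$. Apply Theorem 1 with $\alpha_2=-\alpha_1=\log\cos\gamma\tau$ and $\vartheta=0$, up to $t_1=\pi/(4\gamma h)$. For $t\ge t_1$, while $a\ge D$, assume
$$\tfrac\gamma2e^{-a}\le-v\le2\gamma e^{-a},\qquad|\mu-1|\le e^{-a},\qquad\|w\|\le K_1e^{-2a}.$$
We choose $K_1$ large, and then $D$ large depending on $K_1$.

Section 3 applies with $d=2a$ and $\lambda=(1+2\gamma)e^{-a}$. It gives
$$\dot a=v+O(e^{-2a}),\qquad|\dot\mu|+|\dot v+\gamma^2e^{-2a}|\lesssim e^{-(2+\beta)a}.$$
Thus $-\dot a\asymp e^{-a}$, and $\int_{t_1}^te^{-ka}\lesssim e^{-(k-1)a(t)}$ for $k>1$. By (20),
$$\|w\|^2\le C(1+K_1+K_1^2/D)e^{-4a}.$$
Integrating $\dot\mu$ and $\frac d{dt}(v^2-\gamma^2e^{-2a})=O(e^{-(3+\beta)a})$ from $t_1$ gives
$$|\mu-1|\lesssim e^{-(1+\beta)a},\qquad v^2=\gamma^2(e^{-2a}-h^2)+O(e^{-(2+\beta)a}).$$
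Since $h^2\le\frac23e^{-2a}$, all three assumptions are improved. So they hold until the finite time $T_*$ at which $a=D$.

These formulas also give $\frac d{dt}\big(h^{-1}\arcsin(he^a)\big)=-\gamma+O(e^{-\beta a})$. Integrating from $t$ to $T_*$,
$$h^{-1}\arcsin(he^{a})=\gamma(T_*-t)+O(e^{(1-\beta)a}).$$
At $t=t_1$ this gives the formula for $T_*$. It also gives the formula for $e^a$ on $[t_1,T_*]$. On $[0,t_1]$ that formula follows from (6). ∎

## 5. Almost monotonicity for all bounded solutions

Now let $p>1$. Call $\Phi$ *admissible* if it is smooth and convex, vanishes near $-\infty$, and $\Phi''$ has compact support. Put $|\Phi|_*=\|\Phi''\|_{L^1}+\|\Phi''\|_{W^{2,\infty}}$. With $\xi=x/t$, define
$$J_\Phi=\tfrac12\int t\,\Phi(\xi)|u|^2dx,\qquad I_\Phi=\tfrac12\int(\Phi-\xi\Phi')|u|^2+\Phi'\operatorname{Im}(\bar uu_x)\,dx.$$
The local conservation laws are
$$\partial_t|u|^2=-\partial_x\operatorname{Im}(\bar uu_x),\qquad\partial_t\operatorname{Im}(\bar uu_x)=-\partial_x\big(|u_x|^2-\tfrac14\partial_x^2|u|^2-\Pi\big),$$
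where $\Pi=|u|^2f(|u|^2)-2F(u)=O(|u|^{p+1})$. They give $\dot J_\Phi=I_\Phi$ and
$$\dot I_\Phi=\frac1{2t}\int\Phi''(\xi)\big(|u_x-i\xi u|^2-\Pi\big)-\frac1{8t^3}\int\Phi''''(\xi)|u|^2. \tag{23}$$

The term containing $\Pi$ is only $O(1/t)$, which is not integrable. The next lemma overcomes this with no smallness or flatness assumption. Its proof was suggested by Graf's convex function in $N$-body scattering [G], and uses the sup-convolution of Lasry and Lions [LL].

**Lemma 7.** Let $\nu=(p-1)/64$. If $u$ solves (1) on $[t_1,t_2]\subset[1,\infty)$ with $\|u(t)\|\le K$, then for every admissible $\Phi$,
$$I_\Phi(t_2)\ge I_\Phi(t_1)-C_K|\Phi|_*\,t_1^{-\nu}.$$

*Proof.* By dyadic summation, we may assume $t_2\le2T$, where $T=t_1$. By approximation, we may assume $xu\in L^2$. Put $\ell=T^{-1/2}$ and $\omega=T^{-2\nu}$.

Let $k_\ell$ be the convolution of $\xi_+$ with a standard even mollifier supported in $[-\ell,\ell]$. Define
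$$\Psi(t,\zeta)=J_{k_\ell(\cdot-\zeta)}(t),\qquad\Psi^*(t,\sigma)=\max_\zeta\Big[\Psi(t,\zeta)-\frac{t(\zeta-\sigma)^2}{2\omega}\Big].$$
Since $|\partial_\zeta\Psi|\lesssim T$, the maximum is attained, $\Psi^*$ is continuous, and $0\le\Psi^*-\Psi\lesssim T\omega$.

*Step 1: there is little mass near a maximizer.* Let $\zeta$ be a maximizer at $(t,\sigma)$, and let $\mathcal W=\{x:|x/t-\zeta|\le\ell\}$. Maximality gives
$$\Psi(t,\zeta+3\ell)+\Psi(t,\zeta-3\ell)-2\Psi(t,\zeta)\le9t\ell^2/\omega.$$
The corresponding second difference of $k_\ell$ is nonnegative everywhere and at least $\ell$ on $[-\ell,\ell]$. Hence
$$\int_{\mathcal W}|u|^2\le18\,\ell/\omega\lesssim T^{-1/4}.$$
The interval $\mathcal W$ has length at least $1$, so $\sup_{\mathcal W}|u|^2\lesssim\|u\|_{L^2(\mathcal W)}\|u\|_{H^1(\mathcal W)}$. Therefore $\sup_{\mathcal W}|u|^{p-1}\lesssim T^{-(p-1)/16}=\omega^2$. By (23), at this point $(t,\zeta)$,
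$$\partial_t^2\Psi\ge-\frac C{T\ell}\big(\omega^2+(T\ell)^{-2}\big)\frac\ell\omega\ge-\frac{C_1\omega}T.$$

*Step 2: $J_\Phi$ is nearly convex.* The penalty in $\Psi^*$ is linear in $t$. So by Step 1, the function
$$t\mapsto\Psi^*(t,\sigma)+C_1\omega(t-T)^2/T$$
is touched from below at every point by a $C^2$ function with positive second derivative there. After subtracting any affine function, it therefore has no interior local maximum. Hence it is convex.

Now $\Phi(\xi)=\int\Phi''(\sigma)(\xi-\sigma)_+d\sigma$ and $|k_\ell-\xi_+|\le\ell\le\omega$. Integrating against $\Phi''(\sigma)\ge0$ shows that $J_\Phi$ is within $C|\Phi|_*T\omega$ of a convex function on $[t_1,t_2]$.

*Step 3: differentiation.* By (23), $\ddot J_\Phi\ge-C|\Phi|_*/T$. Put $r=T\sqrt\omega$. If $t_2-t_1\le r$, this bound already proves the claim. Otherwise it gives
$$I_\Phi(t_2)-I_\Phi(t_1)\ge\frac{J_\Phi(t_2)-J_\Phi(t_2-r)}r-\frac{J_\Phi(t_1+r)-J_\Phi(t_1)}r-C|\Phi|_*\frac rT.$$
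By Step 2, the right side is at least $-C|\Phi|_*(T\omega/r+r/T)=-2C|\Phi|_*T^{-\nu}$. ∎

**Corollary 8.** If $u$ is bounded in $H^1$ for $t\ge0$, the measures $t|u(t,t\xi)|^2d\xi$ converge vaguely as $t\to\infty$. If moreover $u$ is decomposed with large gaps, small $w$ and bounded $\dot a_j$, then $a_j(t)/t$ converges.

*Proof.* For admissible $\Phi$, the function $I_\Phi$ is bounded, so it converges by Lemma 7. Any $\Phi\in C_c^\infty$ is a difference of two admissible functions. For such $\Phi$, the derivative $\dot J_\Phi$ therefore converges, and so does $J_\Phi/t$. This proves the first claim.

Each limit point of $a_j(t)/t$ is an atom of the limit measure, with mass bounded below. The set of limit points is thus finite. It is also connected, so it is a single point. ∎

## 6. Proof of Theorem 3

Write $\Delta$ for the increment from time $0$ to time $t$. Put $X_j=\sum_{k>j}\Delta m(\mu_k)$ for $0\le j\le N$.

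**Proposition 9.** Fix $N,K,\kappa,\mathcal I$ as in Theorem 3, and fix $0<\kappa_1<\kappa/2$. There are $c,C_0,C$ with the following property. Let $u_0$ be decomposed, with $z^0=z(0)$ satisfying the hypotheses on $\mu^0,v^0$ of Theorem 3. Suppose
$$\|w(0)\|\le\epsilon\le c\delta,\qquad L_j:=a_{j+1}^0-a_j^0\ge C_0\log\tfrac1\epsilon.$$
Then, as long as $\max_j|\Delta\mu_j|\le\epsilon$, the decomposed solution continues and satisfies
$$\|w\|+|\Delta v_j|+|\dot a_j-v_j^0|\le C\epsilon,\qquad|X_0|\le C\epsilon^2, \tag{24}$$
$$\kappa_1\sum_{j=1}^{N-1}\delta_j^2|X_j|\le\tfrac12\mathcal Q_0(w(0))+\tfrac12\sum_j\mu_j^0m'(\mu_j^0)(\Delta\mu_j)^2+\big(C\max_j\delta_j+o(1)\big)\epsilon^2. \tag{25}$$
Here $o(1)\to0$ uniformly as $\epsilon\to0$, and $\mathcal Q_t$ is the form $\mathcal Q$ with the weights (27) below.

*Proof.* Fix a small $\kappa_2>0$ with $\kappa_1+3\kappa_2\le\kappa/2$. Assume as a bootstrap that
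$$\|w\|+|\Delta v_j|\le K_1\epsilon,\qquad|\dot a_j-v_j^0|\le\kappa_2\delta.$$
Then the gaps increase. We take $C_0$ so large that all soliton tails at distance $\kappa_2\min L_j$, and all interaction terms, are $O(\epsilon^3)$. By (12), $|\dot a_j-v_j^0|\lesssim K_1\epsilon$. This improves the second assumption when $c$ is small.

*Step 1: monotone quantities.* Put
$$t_j=\frac{L_j}{\delta_j}\ge1,\qquad\xi_j=\frac{x-a_j^0+v_j^0t_j}{t+t_j},\qquad\sigma_j=\frac{\Omega_{j+1}^0-\Omega_j^0}{\delta_j}.$$
The free trajectories of solitons $j$ and $j+1$ are $\xi_j=v_j^0$ and $\xi_j=v_{j+1}^0$. By (8), $\sigma_j$ lies between these two values, at distance at least $\kappa\delta_j/2$ from each.

For $|\sigma-\sigma_j|\le\kappa_1\delta_j$, let $\Phi_{j,\sigma}=k_{\kappa_2\delta_j}(\cdot-\sigma)$. Let $I_{j,\sigma}$ be the functional of Section 5 for this function, in the translated variables $t+t_j$ and $\xi_j$.

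The support of $\Phi_{j,\sigma}''(\xi_j)$ lies in the $j$th gap, at distance at least $\kappa_2(L_j+\delta_jt)$ from the solitons. On it, $u$ is $O(K_1\epsilon)$ in both $L^2$ and $L^\infty$. So (23) gives
$$\delta_j\dot I_{j,\sigma}\ge-\frac C{t+t_j}\Big((K_1\epsilon)^{p+1}+\frac{(K_1\epsilon)^2}{(L_j+\delta_jt)^2}\Big).$$
We use this while $t+t_j\le\epsilon^{-5/\nu}$. The loss is at most $C(K_1\epsilon)^{p+1}\log\frac1\epsilon+C(K_1\epsilon/L_j)^2$. At later times we use Lemma 7, and the loss is at most $C\delta^{-2}\epsilon^5\lesssim\epsilon^3$. Hence, uniformly in $t$,
$$\delta_j\Delta I_{j,\sigma}\ge-o(\epsilon^2). \tag{26}$$

*Step 2: energy.* Write $\Phi_j=\Phi_{j,\sigma_j}(\xi_j)$ and
$$V=v_1^0+\sum_j\delta_j\Phi_j',\qquad\Omega=\Omega_1^0+\sum_j\delta_j(\xi_j\Phi_j'-\Phi_j). \tag{27}$$
Near soliton $j$, these weights equal $v_j^0$ and $\Omega_j^0$. In the $j$th gap, $(V,\Omega)$ is a convex combination of the two neighbouring values, up to an error $O(\kappa_2\delta_j^2)$ in $\Omega$. Thus $\Omega-V^2/2\ge c_0>0$ if $\kappa_2$ is small, and Lemma 4 applies.

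Following [MMT], consider
$$\mathcal F=H+\Omega_1^0M-v_1^0P-\sum_j\delta_jI_{j,\sigma_j}=H+\tfrac12\int\Omega|u|^2-V\operatorname{Im}(\bar uu_x).$$
Expand it at $U$. Up to tails, the linear term pairs $w$ with combinations of $\eta_j$ and $i\partial_x\eta_j$, so it vanishes by (2). Therefore
$$\mathcal F=\sum_j\Big[H(Q_{\mu_j})+\tfrac12(\mu_j^0)^2m(\mu_j)+\tfrac12m(\mu_j)(\Delta v_j)^2\Big]+\tfrac12\mathcal Q_t(w)+o(\epsilon^2).$$
Since $\partial_\mu H(Q_\mu)=-\frac12\mu^2m'(\mu)$, conservation of $H$, $M$ and $P$ yields
$$\begin{aligned}&\tfrac12\mathcal Q_t(w)+\tfrac12\sum_jm(\mu_j)(\Delta v_j)^2+\sum_j\delta_j\Delta I_{j,\sigma_j}\\&\qquad=\tfrac12\mathcal Q_0(w(0))+\tfrac12\sum_j\mu_j^0m'(\mu_j^0)(\Delta\mu_j)^2+o(\epsilon^2).\end{aligned} \tag{28}$$
By (26) and Lemma 4, $\|w\|+|\Delta v_j|\le C\epsilon$ for small $\epsilon$, with $C$ independent of $K_1$. This closes the bootstrap.

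*Step 3: masses.* By (2) again,
$$M=\sum_km(\mu_k)+O(\epsilon^2),\qquad I_{j,\sigma}=\sum_{k>j}m(\mu_k)(v_k-\sigma)+O(\epsilon^2).$$
The first identity gives $|X_0|\lesssim\epsilon^2$. The second gives
$$\Delta I_{j,\sigma_j}=\Delta I_{j,\sigma}+(\sigma-\sigma_j)X_j+O(\epsilon^2).$$
Take $\sigma=\sigma_j\pm\kappa_1\delta_j$, according to the sign of $X_j$. Then (26) and (28) give (25). ∎

**Proof of Theorem 3.** Modulating the initial datum changes $z^0$ by $O(\epsilon)$. Since $\epsilon\le c\delta^2$, condition (8) survives with $\delta/2$ and $\kappa/2$. Apply Proposition 9, slightly enlarging $\mathcal I$ and $K$, with $\epsilon$ replaced by a constant multiple $\epsilon'$.

Estimates (24) and (25) give $|X_j|\lesssim\epsilon^2/\delta^2$ for all $j$. Since $\Delta m(\mu_j)=X_{j-1}-X_j$ and $m'>0$, we get $|\Delta\mu_j|\le\epsilon'/2$ for small $c$. So the proposition applies for all $t\ge0$. Corollary 8 gives the limits. ∎

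## 7. Proof of Theorem 2(b) and (c)

**The corrector.** The form of $L_+$ is coercive on $\{Q,yQ\}^\perp$. So $\varphi$ exists and is unique by Lax–Milgram, and $c_*=\langle L_+\varphi,\varphi\rangle$. The function $\Gamma$ is nonzero and is $O(e^{py})$ as $y\to-\infty$. Hence $\Gamma\notin\operatorname{span}(Q,yQ)$, so $\varphi\ne0$ and $c_*>0$.

For the cubic equation, $\Gamma=6(Q-Q')$, and direct substitution gives
$$\varphi=(2y^2+\tfrac{\pi^2}6)Q'+4yQ,\qquad L_+\varphi=-6Q'-4yQ.$$
The integrals $\int y^2Q^2=\frac{\pi^2}6$, $\int Q'^2=\frac23$ and $\int y^2Q'^2=\frac{\pi^2}{18}+\frac23$ confirm the orthogonality and give $c_*=16-\frac43\pi^2$.

**Step 1: separation.** The symmetry $u(t)\mapsto\bar u(-t)$ preserves the hypotheses, so we consider $t\ge0$. In case 2, fix $\kappa<1$ and $\kappa_1<\kappa/2$ with
$$(1-s)^2c_*<4\kappa_1^2m'\gamma^4. \tag{29}$$
In case 1, any choice will do.

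Apply Theorem 1 with $\alpha_2=-\alpha_1=\log\cosh\gamma\tau$, $\vartheta=(\pi,0)$ and $T=Kh^{-1}\log\frac1h$. Enlarge $K$ so that $\gamma K\ge1$ and the gap at time $T$ exceeds $2C_0\log\frac1h$. This proves the estimates of (b) on $[0,T]$.

We will apply Proposition 9 from time $T$, with
$$\delta=v_2(T)-v_1(T)=2\gamma h(1+o(1)),\qquad\epsilon=K_2h^2.$$
Here $K_2\ge4\gamma^2$ is a constant such that $\|w(T)\|\le\epsilon$. It suffices to verify (8) and to show that $|\Delta\mu_j|$ never reaches $\epsilon$. Then (24) and Corollary 8 finish the proof of (b).

In case 1, oddness gives $\mu_1=\mu_2$. So (8) holds, and $|\Delta\mu_j|\lesssim|X_0|\lesssim\epsilon^2$. This settles case 1.

**Step 2: the energy of the remainder.** Consider case 2. Fix $\tau_0\ge1$ and work on $[0,t_0]$, where $t_0=\tau_0/h$. Here $o(\cdot)$ refers to $h\to0$. Put $\varrho=h^2\operatorname{sech}^2(\gamma ht)$, and for a real function $\phi$ write
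$$[\phi]=e^{i\theta_1}\phi(x-a_1)+e^{i\theta_2}\phi(a_2-x).$$
By (6),
$$e^{a_1-a_2}=\varrho(1+o(1)),\quad\theta_1-\theta_2=\pi+o(1),\quad\Omega_2-\Omega_1=o(h),\quad v_2-v_1=-\dot\varrho/\varrho+o(h).$$

For bounded $y=x-a_1$, both $R$ and $-\partial_{a_2}R$ equal $-\varrho e^{i\theta_1}\Gamma(y)+o(h^2)$. For bounded $y=a_2-x$, both $R$ and $\partial_{a_1}R$ equal $-\varrho e^{i\theta_2}\Gamma(y)+o(h^2)$. Estimate (13) controls the remaining region. Using (19), we obtain in $L^2$
$$R=-\varrho[\Gamma]+o(h^2),\qquad S=\dot\varrho[\Gamma]+o(h^3).$$
Since $d\to\infty$, identity (18) becomes
$$\dot G=\dot\varrho\langle w,[\Gamma]\rangle+o(h^5). \tag{30}$$

Because $\varphi$ is real and orthogonal to $Q$ and $yQ$, we have $\langle Z_\ell,i[\varphi]\rangle=o(1)$. Also $\partial_t[\varphi]=\frac i2[\varphi]+O_{L^2}(h)$. The equation $w_t=iY-\mathcal M$ therefore gives
$$\begin{aligned}\frac d{dt}\langle w,i[\varphi]\rangle&=-\langle w,[L_+\varphi]\rangle+\langle R,[\varphi]\rangle+o(h^2)\\&=-\langle w,[\Gamma]\rangle-2c_*\varrho+o(h^2).\end{aligned}$$
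In the last equality we used (2) to discard $[Q]$ and $[yQ]$. Combining this with (30) and $\ddot\varrho=O(h^4)$,
$$\frac d{dt}\Big(G+c_*\varrho^2+\dot\varrho\langle w,i[\varphi]\rangle\Big)=o(h^5).$$

The initial datum is $U_{z^c(0)}-sh^2[\varphi]+O(ch^2)$, with $[\varphi]$ evaluated at $z^c(0)$. So by (10),
$$|z(0)-z^c(0)|+\|w(0)+sh^2[\varphi]\|\le(Cc+o(1))h^2. \tag{31}$$
Then (17) gives $G(0)=((s^2-2s)c_*+O(c)+o(1))h^4$. Since $\dot\varrho\langle w,i[\varphi]\rangle=O(h^5)$, we conclude that
$$h^{-4}G(t_0)=(1-s)^2c_*-c_*\operatorname{sech}^4(\gamma\tau_0)+O(c)+o(1). \tag{32}$$

This step did not use (29). Taking $s=c=0$ and $\tau_0=1$ gives $G(1/h)\gtrsim h^4$ for $u_0=u^-$. Since $G\lesssim\|w\|^2+h^2\|w\|$, this proves (c).

**Step 3: from $t_0$ to $T$.** On $[t_0,T]$, (6) gives $v_2>v_1$, so $V_x\ge0$. It also gives $|\Omega_x|\lesssim h^{1+\beta}/d$. Integrating (18),
$$G(T)\le G(t_0)+Ce^{-\tau_0/K}h^4+o(h^4).$$
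The constants here and in the term $O(c)$ of (32) do not depend on $\tau_0$ or on $c\le1$. Choose $\tau_0$ large and $c$ small. By (29) and (32), there is a fixed $c'>0$ such that, for small $h$,
$$h^{-4}G(T)\le4\kappa_1^2m'\gamma^4-c'. \tag{33}$$

**Step 4: a barrier to mass exchange.** System (3) is invariant under $u(x)\mapsto-u(-x)$, so $\mu_1^*=\mu_2^*$. By (7) and (31),
$$|\mu_2(T)-\mu_1(T)|\le(Cc+o(1))h^2.$$
Hence (8) holds at time $T$ if $c$ is small, and Proposition 9 applies from that time.

Both the weights (27) and those defining $G$ satisfy $\Omega=\frac12+o(1)$ and $V=o(1)$. Also $\|R(T)\|_{L^2}=o(h^2)$. So the first term on the right of (25) equals $G(T)+o(h^4)$.

Since $\Delta m(\mu_2)=X_1$ and $\Delta m(\mu_1)=-X_1+O(h^4)$, the second term equals $X_1^2/m'+o(h^4)$. Put $\mathsf X=|X_1|/h^2$. For small $h$, (25) and (33) give
$$4\kappa_1\gamma^2\mathsf X-\mathsf X^2/m'<4\kappa_1^2m'\gamma^4.$$
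This inequality fails at $\mathsf X=2\kappa_1\gamma^2m'$. The function $\mathsf X$ is continuous and starts at $0$, so it stays below that value. Therefore $|\Delta\mu_j|\le2\gamma^2h^2\le\epsilon/2$ for all $t\ge T$. This completes the proof of (b). ∎
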